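\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}

\title[The effective Lie--Kolchin Theorem]{A short proof of the effective Lie--Kolchin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the effective Lie--Kolchin Theorem of Koberda, Luo and Sun. Namely, we show that a complex matrix $A$ and a quasi-unipotent Jordan block $B$ can be simultaneously triangularized as soon as $\tr((AB^n)^k)$ is bounded in $n$ for each $k$. The proof realizes $B$ as a translation of polynomials, rescales the variable, and applies Rolle's Theorem.
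\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a nonzero complex vector space of finite dimension, and call an element of $\GL(V)$ \emph{quasi-unipotent} if each of its eigenvalues is a root of unity. Classically, a subgroup of $\GL(V)$ can be triangularized if all of its elements are unipotent. Koberda, Luo and Sun~\cite{KLS} found that for a group $\langle A,B\rangle$ in which $B$ has only one Jordan block, it is enough to examine the elements $AB^n$. They were led to this question by mapping class groups, where such families arise from pushing a marked point around simple loops. In this note, we prove their theorem by an argument about one page long.

\subsection{Main results}

We will prove the following statement, in which $A$ need not be quasi-unipotent or even invertible.

\begin{thm}\label{thm:main}
Let $A\in\End(V)$, and let $B\in\GL(V)$ have a single Jordan block, with eigenvalue $\lambda$ of modulus one. Suppose that for each $k\geq1$, the sequence
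\[\tr((AB^n)^k),\qquad n=1,2,3,\ldots,\]
is bounded. Then some basis of $V$ makes both $A$ and $B$ upper triangular.
\end{thm}

\begin{cor}[Koberda--Luo--Sun]\label{cor:kls}
Let $A,B\in\GL(V)$ be quasi-unipotent, where $B$ has a single Jordan block. Assume one of the following:
\begin{enumerate}
\item[(a)] For each $k\geq1$, the number $\tr((AB^n)^k)$ is the same for all $n\geq1$.
\item[(b)] The matrix $AB^n$ is quasi-unipotent for all $n\geq1$.
\end{enumerate}
Then $A$ and $B$ share an eigenvector, and the group $\langle A,B\rangle$ is triangularizable and solvable.
\end{cor}

Case (a) comprises Theorem~1.2 and Corollary~1.3 of~\cite{KLS}, and case (b) is the version stated in the abstract of that paper.

The proof in~\cite{KLS} is written over $\C$, although the standing conventions there also allow algebraically closed fields of positive characteristic. Over those fields the statement is false, as we show in Proposition~\ref{prop:charp}. Nothing is therefore lost by working over $\C$.

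\subsection{Structure of the paper}

In Section~\ref{sec:qu}, we deduce Corollary~\ref{cor:kls} and give the example in positive characteristic. Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Apart from the Jordan form, the only facts it takes for granted are Rolle's Theorem and the nilpotence of a complex matrix whose positive powers all have trace zero.

\subsection{Remarks on earlier work}

The only earlier proof that we know is the original one, in Section~3 of~\cite{KLS}. It expands $\tr((AB^n)^k)$ as a multiple sum and extracts the leading coefficient in $n$, which depends only on the lowest nonzero diagonal of $A$. These coefficients are then identified with the traces of the powers of an auxiliary matrix, which must be nilpotent. An induction reduces the theorem to the nonvanishing of certain minors of the Pascal matrix. That is proved by total nonnegativity, using a bidiagonal factorization and the Cauchy--Binet formula.

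We owe to~\cite{KLS} the idea of isolating the lowest diagonal of $A$ and producing a nilpotent matrix from it; the polynomials $p_k$ of that paper are the traces $\tr((LT)^k)$ below. The two long steps of the argument disappear. The expansion of the traces is replaced by one conjugation, which is the standard rescaling of a unipotent one-parameter group by diagonal matrices. The induction, the minors and total nonnegativity are replaced by a count of the vanishing derivatives of one polynomial.

This count, Lemma~\ref{lem:rolle}, is classical. It is a form of P\'olya's theorem on two-point interpolation~\cite{Polya}, and the argument by Rolle's Theorem is the usual one in that subject (see~\cite{LJR}). Closely related statements appear in the work of Lakshman--Saunders on sparse shifts~\cite{LS} and of Alon--Kravitz--O'Bryant on zero patterns of derivatives~\cite{AKO}. Our contribution is the direct reduction of Theorem~\ref{thm:main} to this lemma, whose proof we include.

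Recently, Avni and Gelander~\cite{AG} proved that a linear group $H$ is virtually solvable if the characteristic polynomial is constant on a coset $AH$. Their conclusion concerns $H$ rather than $\langle A,H\rangle$, so it gives no information in our situation, where $H=\langle B\rangle$.

\section{Quasi-unipotent matrices}\label{sec:qu}

We first record what Theorem~\ref{thm:main} says about quasi-unipotent matrices, and why the field matters.

\subsection{The complex case}

\begin{proof}[Proof of Corollary~\ref{cor:kls}]
The eigenvalue of $B$ is a root of unity, so it has modulus one. The traces $\tr((AB^n)^k)$ are constant in $n$ in case (a), and have modulus at most $\dim V$ in case (b). Theorem~\ref{thm:main} thus provides a basis in which $A$ and $B$ are upper triangular. Its first vector is an eigenvector of both, and a group of invertible upper triangular matrices is solvable.
\end{proof}

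\subsection{Positive characteristic}

The following example is not used elsewhere.

\begin{prop}\label{prop:charp}
Let $F$ be an algebraically closed field of characteristic $p>0$. There exist quasi-unipotent $A,B\in\GL_{p^2}(F)$ with no common eigenvector, such that $B$ has a single Jordan block and both (a) and (b) of Corollary~\ref{cor:kls} hold.
\end{prop}

\begin{proof}
Take a basis $\{v_i\}$ indexed by $\Z/p^2\Z$, and a root of unity $\omega\neq1$ in $F$. Set $Bv_i=v_{i+1}$. Set $Av_i=\omega v_i$ if $p$ divides $i$, and $Av_i=v_i$ otherwise. The minimal polynomial of $B$ is $x^{p^2}-1=(x-1)^{p^2}$, so $B$ has a single Jordan block. Its only eigenline is spanned by $\sum_i v_i$, and $A$ does not preserve this line.

The entries of $A$ and $B$ lie in a finite field, so every $M\in\langle A,B\rangle$ has finite order and is quasi-unipotent. Moreover, $A$ and $B$ commute with $B^p$, whence $M_{i+p,i+p}=M_{i,i}$ for all $i$. It follows that $\tr M=p\sum_{i=0}^{p-1}M_{i,i}=0$.
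\end{proof}

\section{Translation of polynomials}\label{sec:main}

Throughout this section, $A$ and $B$ are as in Theorem~\ref{thm:main}, and $\dim V=m+1$.

\subsection{A model for $B$}

Consider the operator $(Tf)(x)=f(x+1)$ on complex polynomials of degree at most $m$. It is unipotent and fixes only the constants, so it has a single Jordan block. We may therefore assume that $V$ is this space of polynomials and that $B=\lambda T$. Since $|\lambda|=1$, the traces $\tr((AT^n)^k)$ are bounded in $n$ for each $k$.

In the basis $1,x,\ldots,x^m$, the matrix of $B$ is upper triangular. Suppose for a contradiction that the matrix $(A_{i,j})_{0\leq i,j\leq m}$ of $A$ is not. Let $r\geq1$ be the largest value of $i-j$ for which $A_{i,j}\neq0$. Let $L\neq0$ be the matrix which keeps the entries $a_j=A_{j+r,j}$ of $A$ and is zero elsewhere. The coefficient of $x^j$ in $Tf$ is $f^{(j)}(1)/j!$, so
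\begin{equation}\label{eq:LT}
LTf=\sum_{j=0}^{m-r}a_j\,\frac{f^{(j)}(1)}{j!}\,x^{j+r}.
\end{equation}

\subsection{A rescaling of $AT^n$}

For $n\geq1$, let $(D_nf)(x)=f(nx)$. Conjugation by $D_n$ turns translation by $n$ into translation by $1$, that is, $D_nT^nD_n^{-1}=T$. Since $D_nx^j=n^jx^j$, the $(i,j)$ entry of $n^{-r}D_nAD_n^{-1}$ is $n^{i-j-r}A_{i,j}$, which tends to $L_{i,j}$ as $n\to\infty$. Hence
\[n^{-r}D_n(AT^n)D_n^{-1}\longrightarrow LT.\]
As $r\geq1$, we obtain
\[\tr((LT)^k)=\lim_{n\to\infty}n^{-rk}\tr((AT^n)^k)=0\]
for every $k\geq1$. Thus $LT$ is nilpotent. It is nonzero, because $L\neq0$ and $T$ is invertible.

\subsection{Zeros of derivatives}

The contradiction will come from the following fact.

\begin{lem}\label{lem:rolle}
Let $f$ be a nonzero complex polynomial of degree $d$. Then at most $d$ of the $2d+2$ numbers
\[f^{(i)}(0),\quad f^{(i)}(1)\qquad(0\leq i\leq d)\]
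are zero.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $f\neq0$ in the image of the last nonzero power of $LT$, and let $d=\deg f$. Then $f$ lies in both the image and the kernel of $LT$.

Suppose that $f^{(i)}(0)\neq0$, so that $x^i$ occurs in $f$. Since $f$ is in the image of $LT$, formula~\eqref{eq:LT} shows that $i\geq r$ and $a_{i-r}\neq0$. Since $LTf=0$, the coefficient of $x^i$ in~\eqref{eq:LT} then gives $f^{(i-r)}(1)=0$.

Consequently, if exactly $t$ of the numbers $f(0),\ldots,f^{(d)}(0)$ are nonzero, then at least $t$ of the numbers $f(1),\ldots,f^{(d)}(1)$ are zero. The two lists together contain at least $(d+1-t)+t=d+1$ zeros, contrary to Lemma~\ref{lem:rolle}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rolle}]
Make $f$ monic and replace each coefficient by its real part. This preserves the degree, and each listed number that was zero remains zero. We may thus assume that $f$ is real.

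For $0\leq i\leq d$, let $z_i$ be the number of distinct zeros of $f^{(i)}$ in $[0,1]$, and let $e_i$ be the number of these which are endpoints. Clearly $z_0\geq e_0$. For $1\leq i\leq d$, Rolle's Theorem gives at least $z_{i-1}-1$ zeros of $f^{(i)}$ in the open interval $(0,1)$, so
\[z_i\geq z_{i-1}-1+e_i.\]
Adding these inequalities yields $z_d\geq e_0+\cdots+e_d-d$. But $f^{(d)}$ is a nonzero constant, so $z_d=0$ and $e_0+\cdots+e_d\leq d$.
\end{proof}

\end{document}
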